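# Thick subcategories of gentle algebras and of Fukaya categories of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all thick subcategories of the partially wrapped Fukaya category of a graded surface, over any field. This includes $D^b(\operatorname{mod}A)$ for every finite-dimensional gentle algebra $A$, of finite or infinite global dimension. Thick subcategories correspond to open subsurfaces with geodesic frontier, together with sets of eigenvalues on disjoint simple closed curves of winding number zero. In particular, we settle the open case of subcategories generated by band objects. The main tool is a support, consisting of geodesics, attached to an arbitrary homological functor.

## 1. Introduction

### Previous results

Broomhead [Br] classified the thick subcategories of the discrete derived categories $D^b(\Lambda(r,n,m))$ of finite global dimension, using non-crossing arcs on an annulus. These categories have no band objects. Dynkin and tame hereditary algebras had been treated by Ingalls–Thomas [IT], Brüning, Dichev and Köhler; see the introduction of [Br].

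The most general result for gentle algebras is due to Page [Pa], for finite global dimension over an algebraically closed field. He shows that an Ext-connected thick subcategory containing a string object is generated by string objects, and he classifies the finitely generated ones by collections of non-crossing arcs. Schroll's 2026 survey [Sch, §2] records that the classification of thick subcategories generated by band objects is open.

We give the complete classification. We assume neither finite generation nor finite global dimension, and we allow arbitrary fields and line fields.

### Setting

Fix a field $k$ and put $R=k[t^{\pm1}]$. Let $S$ be a compact connected oriented surface with nonempty boundary, $\Theta\subset\partial S$ a finite set of stops, and $\eta$ a line field. Let $\mathcal W$ be the triangulated partially wrapped Fukaya category of $(S,\Theta,\eta)$, as constructed in [HKK]. Boundary components without stops are allowed.

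The perfect derived category of every connected homologically smooth graded gentle algebra has this form [LP2, §3.2]. So does $D^b(\operatorname{mod}A)$ for every connected finite-dimensional gentle algebra $A$. Indeed, $A$ is Koszul, so $D^b(\operatorname{mod}A)$ is the perfect derived category of its Koszul dual, which is a homologically smooth graded gentle algebra (compare [OPS]).

We assume $|\Theta|>2\chi(S)$. This excludes only the categories $0$, $D^b(k)$ and $\operatorname{per}k[t^{\pm1}]$ with $t$ homogeneous, whose thick subcategories are classical. Give $X=S\setminus\Theta$ a complete hyperbolic metric of finite area with geodesic boundary. The stops become ideal vertices, called *spikes*. We use the following terms.

- A *complete geodesic* is a bi-infinite geodesic in $X$. It may be closed, non-simple, or a component of $\partial X$.
- An *arc* is a geodesic segment with ends on $\partial X$ that is not contained in $\partial X$. Arcs are taken up to sliding their ends along $\partial X$.
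- A *loop* is a primitive closed geodesic of winding number zero with respect to $\eta$. We fix an orientation of each loop.
- A *curve* is an arc or a loop.
- To *cross* is to meet transversally. An arc crosses the boundary geodesics on which it ends, and a non-simple loop crosses itself.

By [HKK, Theorem 4.3], every object of $\mathcal W$ is uniquely a finite direct sum of indecomposables. Up to shift, these are one *string object* for each arc, and one *band object* $B(\gamma,R/p^n)$ for each loop $\gamma$, maximal ideal $p\subset R$ and $n\geq1$.

### The classification

A *wall* is a simple complete geodesic that is closed or runs from a spike to a spike. Every component of $\partial X$ is a wall.

Let $W$ be a finite union of disjoint walls, and let $U$ be a union of components of $X\setminus W$. The metric completion of a component of $U$ is again a surface with geodesic sides and spikes. Call a side *active* if it is contained in $U$. An active side is necessarily a component of $\partial X$.

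**Definition.** Such a set $U$ is a *region* if, at each spike of each completed component, at least one of the two adjacent sides is active. The empty set is a region.

A *decorated region* is a pair $(U,\sigma)$, where $U$ is a region and $\sigma$ is a set of pairs $(\gamma,p)$. Here $\gamma$ is a simple loop disjoint from $U$, and $p$ is a maximal ideal of $R$. Distinct loops occurring in $\sigma$ must be disjoint.

Let $\mathcal T(U,\sigma)$ consist of the finite direct sums of shifts of

- the indecomposables whose curve lies in $U$, and
- the objects $B(\gamma,R/p^n)$ with $(\gamma,p)\in\sigma$ and $n\ge1$.

**Theorem A.** *The map $(U,\sigma)\mapsto\mathcal T(U,\sigma)$ is a bijection from decorated regions to thick subcategories of $\mathcal W$. We have $\mathcal T(U,\sigma)\subseteq\mathcal T(U',\sigma')$ if and only if $U\subseteq U'$ and every $(\gamma,p)\in\sigma$ satisfies $\gamma\subset U'$ or $(\gamma,p)\in\sigma'$.*

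We also determine what any set of objects generates. Given a set $\mathcal C$ of curves, delete from $X$ every complete geodesic that crosses no member of $\mathcal C$. Let $U(\mathcal C)$ be the union of those components of the remainder that contain a member of $\mathcal C$.

**Theorem B.** *Let $\mathcal S$ be a set of indecomposable objects, with set of curves $\mathcal C$. Let $\sigma(\mathcal S)$ consist of the pairs $(\gamma,p)$ such that $\gamma$ crosses no member of $\mathcal C$ and $\mathcal S$ contains a shift of some $B(\gamma,R/p^n)$. Then*
$$\operatorname{thick}(\mathcal S)=\mathcal T\big(U(\mathcal C),\sigma(\mathcal S)\big).$$

For example, a single band object on a non-simple loop generates every band object in the interior of the subsurface that the loop fills, with every local system.

Theorem A extends the classifications of [Br] and [Pa]. We do not discuss the mutation of generating collections, which [Br] also studies.

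### Method and credits

To a homological functor $H$ we attach a set of geodesics, its support, which controls on which objects $H$ vanishes. Applying this to the representable functors of a Verdier quotient proves generation. We never need to compute a cone between band objects.

Boxes of geodesics come from Bonahon's geodesic currents [Bo]. Our way of measuring a box is akin to functorial filtrations [Ri] and to the rectangle measures of persistence theory [CSGO]. Lemma 2.1 is in the spirit of the decomposition of currents in [BIPP]. Regions are relatives of Reading's noncrossing partitions of marked surfaces [Re]. Geodesics also appear in Sardar's work on Ziegler spectra of string algebras [Sa], which we do not use. The categorical facts we import, apart from the list of indecomposables, are stated in Section 3.

## 2. Regions

Regard the universal cover $\tilde X$ as a closed convex subset of $\mathbb H^2$, with deck group $\Gamma$. Every nontrivial element of $\Gamma$ is hyperbolic. Let $\Omega\subset\partial\mathbb H^2$ be the set of ideal points of $\tilde X$. The components of $\partial\mathbb H^2\setminus\Omega$ are called *gaps*. They correspond to the boundary lines of $\tilde X$ and are cyclically ordered.

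Let $\mathcal G$ be the space of complete geodesics of $\tilde X$, that is, of unordered pairs of distinct points of $\Omega$. A lifted arc, prolonged in $\mathbb H^2$, has its ends in two distinct gaps. A lifted loop is the axis of an element of $\Gamma$. In both cases, it crosses $\xi\in\mathcal G$ exactly when their ends are linked.

We use a standard fact, which follows by doubling. A complete finite-area hyperbolic surface with nonempty geodesic boundary and no cusps is a compact surface with finitely many boundary points removed. Its area is a positive integer multiple of $\pi$. Each ideal point of its universal cover is a lifted spike or a limit point of its deck group.

**Lemma 2.1.** *For every set $\mathcal C$ of curves, $U(\mathcal C)$ is a region. A member of $\mathcal C$ fails to lie in $U(\mathcal C)$ exactly when it is a loop crossing no member of $\mathcal C$. Such loops are simple, pairwise disjoint, and disjoint from $U(\mathcal C)$.*

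*Proof.* Let $\mathcal L\subset\mathcal G$ be the set of geodesics crossing no lift of a member of $\mathcal C$. It is closed and $\Gamma$-invariant. A lift of a member of $\mathcal C$ can meet $\bigcup\mathcal L$ only by belonging to $\mathcal L$. This proves the last two assertions. We also note:

$(*)$ If the axis of $h\in\Gamma$ shares an end with some $\xi\in\mathcal L$, then the axis belongs to $\mathcal L$.

Indeed, the axis is a limit of geodesics $h^n\xi$.

Let $Z$ be a component of the open set $\tilde X\setminus\bigcup\mathcal L$ that contains a lift $\gamma$ of a member of $\mathcal C$. For $\xi\in\mathcal L$, let $D_\xi$ be the closed half-plane bounded by $\xi$ that does not contain $\gamma$. Let $I_\xi$ be its open interval at infinity. This interval contains neither end of $\gamma$.

*Step 1: the shape of $Z$.* Suppose that $I_\xi$ and $I_{\xi'}$ overlap, and let $\xi''$ join the ends of their union. A geodesic crossing $\xi''$ crosses $\xi$ or $\xi'$. Hence $\xi''\in\mathcal L$ and $I_{\xi''}=I_\xi\cup I_{\xi'}$. Since $\mathcal L$ is closed, each component of $\bigcup_\xi I_\xi$ is therefore itself an interval $I_\xi$. Call these $\xi$ *maximal*.

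The half-planes $D_\xi$ with $\xi$ maximal are disjoint, so they form a locally finite family. Every member of $\mathcal L$ lies in one of them. Their complement in $\tilde X$ is convex, so it equals $Z$. Thus the sides of $\bar Z$ are the maximal geodesics and the boundary lines of $\tilde X$ contained in $Z$. A maximal geodesic crosses no member of $\mathcal L$.

Let $\Gamma_Z$ be the stabiliser of $Z$. Since $Z/\Gamma_Z$ embeds in $X$, the surface $\bar Z/\Gamma_Z$ has finite area. By the fact above, it has finitely many sides, and there are finitely many $\Gamma$-orbits of such components $Z$. So the maximal geodesics, for all $Z$ together, project to finitely many disjoint simple geodesics. The set $U(\mathcal C)$ is a union of components of their complement.

*Step 2: the spikes of $Z$.* Suppose that both sides at a spike $\omega$ of $\bar Z$ are maximal geodesics, with intervals $(\omega',\omega)$ and $(\omega,\omega'')$. Let $\xi''$ join $\omega'$ to $\omega''$.

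Suppose that a lift $\delta$ of a member of $\mathcal C$ crosses $\xi''$. It crosses neither of the two sides, so it has one end at $\omega$ and the other outside $[\omega',\omega'']$. It is then an axis, and $\delta\in\mathcal L$ by $(*)$. But $I_\delta$ properly contains one of the two maximal intervals, which is impossible.

Hence $\xi''\in\mathcal L$. By $(*)$, $\gamma$ does not end at $\omega$. Thus $I_{\xi''}=(\omega',\omega'')$, which again contradicts maximality.

So at every spike of $\bar Z$, one side is a boundary line of $\tilde X$ contained in $Z$. The stabiliser of this line in $\Gamma$ lies in $\Gamma_Z$, and hence is trivial. Its ends are therefore lifted spikes of $X$. Consequently every maximal geodesic projects to a wall, and $U(\mathcal C)$ is a region. ∎

**Lemma 2.2.** *Let $U$ be a region. A complete geodesic that meets a component of $U$ crosses a curve contained in that component. Every component of $U$ contains a curve.*

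*Proof.* Let $Z$ be a component of the preimage of $U$. It is convex, and $\bar Z$ is the convex hull of its ideal points. Let $\xi\in\mathcal G$ meet $Z$. Each of the two open intervals bounded by the ends of $\xi$ either contains an ideal point of $\bar Z$ or is the gap of an active side.

*Case 1: $Z$ has an active side.* Every ideal point of $\bar Z$ lies in the closure of the union of the active gaps. For spikes, this is the definition of a region. For limit points, it follows by translating one active side by $\Gamma_Z$. Hence each of the two intervals contains an active gap. An arc joining the corresponding sides lies in $Z$ and crosses $\xi$.

*Case 2: $Z$ has no active side.* Then it has no spikes, so $Y=\bar Z/\Gamma_Z$ is compact and has negative Euler characteristic. The ideal points of $\bar Z$ form the limit set of $\Gamma_Z$, which is perfect. Thus uncountably many complete geodesics of $\bar Z$ cross $\xi$. Choose one that is not a side, and let $v$ be the image in $T^1Y$ of its tangent vector at the crossing.

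The geodesic flow on the set of vectors tangent to complete geodesics of $Y$ is transitive, and periodic pseudo-orbits are shadowed by periodic orbits [Da, FH]. Choose long orbit segments $\alpha$ from near $v$ to near $-v$, and $\beta$ from near $-v$ to near $v$. The reversed segment $\bar\alpha$ also runs from near $v$ to near $-v$, and $\bar\beta$ runs from near $-v$ to near $v$. So $\alpha\beta\bar\alpha\bar\beta$ is a periodic pseudo-orbit. If the jumps are small enough, a closed geodesic $\gamma$ shadows it, and a lift of $\gamma$ lies in $Z$ and crosses $\xi$.

In the projectivised tangent bundle, $\alpha$ and $\beta$ close up to loops based at $[v]$. The tangent lift of $\gamma$ is freely homotopic to their commutator. The winding number is the intersection number of this lift with the section $\eta$, so it vanishes. The primitive geodesic underlying $\gamma$ is the required loop.

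In both cases some member of $\mathcal G$ meets $Z$, which gives the last assertion. ∎

**Corollary 2.3.** *If $\mathcal C$ is the set of curves of the indecomposables of $\mathcal T(U,\sigma)$, then $U(\mathcal C)=U$. The inclusion criterion in Theorem A holds, and $(U,\sigma)\mapsto\mathcal T(U,\sigma)$ is injective.*

*Proof.* The walls in the frontier of $U$ and the loops of $\sigma$ cross no member of $\mathcal C$. Together with Lemma 2.2, this gives $U(\mathcal C)=U$. The set $U(\mathcal C)$ increases with $\mathcal C$, so an inclusion of subcategories forces $U\subseteq U'$. The rest follows from the definition of $\mathcal T(U,\sigma)$. ∎

## 3. The categorical input

This section recalls standard facts from [HKK, §§3.3–3.5 and §4]. See also [OPS] for string and band complexes.

**Stop removal** [HKK, Proposition 3.5]. Let $\Theta\subset\Theta'$, and let $\mathcal W'$ be the category of $(S,\Theta',\eta)$. Then $\mathcal W$ is the Verdier quotient of $\mathcal W'$ by the thick subcategory generated by the short arcs around the stops in $\Theta'\setminus\Theta$. The quotient functor sends the object of a curve with a local system to the object of the same curve and local system. It sends arcs that become trivial to zero.

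**Arc systems.** Suppose that every component of $\partial S$ has a stop. There is a system of disjoint arcs cutting $S$ into discs, each containing exactly one stop. These arcs are the objects of a graded gentle category $A$. A basis of its non-identity morphisms consists of the positively oriented paths in $\partial X$ between ends of arcs. Composition is concatenation when this is possible, and zero otherwise. The category $\mathcal W$ is the homotopy category of twisted complexes over $A$.

Call the system *directed* if the quiver of $A$ has no oriented cycles. This can always be arranged by adding stops. To see this, regard the system as a ribbon graph whose vertices are the components of $\partial X$. The half-edges at each vertex are linearly ordered. Extend these orders to a total order on all half-edges. Subdivide each edge by a new vertex, and order the two edges there according to the total order. The new ribbon graph describes the same surface with one more stop for each new vertex. Every arrow increases the total order.

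**From here until Section 6.2, we assume that a directed arc system has been chosen.**

**Strings and bands.** The lifted arc system is a tree whose vertices are the gaps, and $\Gamma$ acts freely on it. It defines a graded category $\tilde A$. There is one basis morphism, in one direction, between any two distinct edges with a common vertex, and there are none between disjoint edges. Let $\tilde{\mathcal W}$ be the homotopy category of twisted complexes over $\tilde A$. Projection gives an exact functor $\pi:\tilde{\mathcal W}\to\mathcal W$, with $\pi h=\pi$ for $h\in\Gamma$, and
$$\hom_A(\pi e,\pi f)=\bigoplus_{h\in\Gamma}\hom_{\tilde A}(e,hf).\tag{1}$$

A reduced edge path $(e_i)$ defines a string complex $\bigoplus_i e_i[n_i]$. Its differential is the sum of the basis morphisms between consecutive edges, and the shifts $n_i$ give these degree one. Write $E(a,b)=E(b,a)$ for the complex of the path between distinct gaps $a$ and $b$. It is defined up to shift. The string objects of $\mathcal W$ are the $\pi E(a,b)$.

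Let a primitive closed geodesic $\gamma$ lift to the axis $\ell$ of a primitive element $g\in\Gamma$. The axis of $g$ in the tree defines a bi-infinite string complex $E(\ell)$. If $\gamma$ is a loop, its shifts are periodic. For a finite-dimensional $R$-module $V$, the band complex $B(\gamma,V)$ is obtained by projecting one period, tensoring with $V$, and closing up with monodromy $t$. Directedness ensures that this is a twisted complex.

The functor $B(\gamma,-)$ is additive and takes short exact sequences to triangles. The sequences $0\to R/p^n\to R/p^{n-1}\oplus R/p^{n+1}\to R/p^n\to0$ therefore show that
$$\operatorname{thick}B(\gamma,R/p^n)\ \text{ is independent of } n\geq1.\tag{2}$$

**The polygon model.** A finite subtree is an arc system on a disc, whose Fukaya category is the derived category of a quiver of type $A$. For the appropriate orientation of the circle, this gives the following description.

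Let $a_0<a_1<\dots<a_n$ be gaps in cyclic order. Let $P_1\subset\dots\subset P_n$ be the indecomposable projectives of the linearly oriented quiver $A_n$, and put $P_0=0$. There is a fully faithful exact functor $D^b(kA_n)\to\tilde{\mathcal W}$ taking $P_j/P_i$ to a shift of $E(a_i,a_j)$.

Suppressing shifts, we obtain three consequences.

- **(P1)** $\operatorname{Hom}^*(E(a,b),E(c,d))$ is one-dimensional if exactly one of $c,d$ lies in the cyclic interval $[a,b)$. Otherwise it is zero.
- **(P2)** For $o<a<b<c$, the composite of nonzero maps $E(o,a)\to E(o,b)\to E(o,c)$ is nonzero.
- **(P3)** For $a<b<c<d$, there is a non-split triangle
$$E(a,c)\to E(b,c)\oplus E(a,d)\to E(b,d)\to E(a,c)[1],$$
in which the composite through either middle summand is nonzero.

## 4. The support of a homological functor

Let $H$ be a $k$-linear homological functor from $\mathcal W$ to vector spaces of arbitrary dimension. We always replace $H$ by $\bigoplus_nH(-[n])$, so that morphisms of all degrees act. We also write $H$ for $H\pi$.

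A *box* is a quadruple $Q=(a,b,c,d)$ of gaps with $a<b\le c<d\le a$ in cyclic order. We identify it with $(c,d,a,b)$. We also write $Q$ for the set of geodesics with one end between $a$ and $b$ and the other between $c$ and $d$. This is a nonempty compact open subset of $\mathcal G$.

By (P1), there is a nonzero morphism
$$\phi_Q:E(b,d)\to E(a,c),$$
unique up to a scalar. Call $Q$ *null* if $H(\phi_Q)=0$, and define
$$\operatorname{supp}H=\mathcal G\setminus\bigcup_{Q\text{ null}}Q.$$

**Lemma 4.1.** *A box is null if and only if it is disjoint from $\operatorname{supp}H$.*

*Proof.* Let $Q=(a,b,c,d)$, and let $e$ be a gap strictly between $a$ and $b$. We first show that $Q$ is null if and only if both $(a,e,c,d)$ and $(e,b,c,d)$ are null.

Use the polygon model with initial gap $d$, and index the projectives by gaps. Then $\phi_Q$ is the composite $P_b\to P_c\to P_c/P_a$. Let $N_u$ be the image of $H(P_u)\to H(P_c)$. Then $N_a\subseteq N_e\subseteq N_b$, and $N_a$ is the kernel of $H(P_c)\to H(P_c/P_a)$. So $Q$ is null exactly when $N_a=N_b$. Likewise, the two smaller boxes are null exactly when $N_a=N_e$ and $N_e=N_b$, respectively. This proves the claim.

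By symmetry, the same holds for subdivision between $c$ and $d$. In particular, sub-boxes of null boxes are null.

Now suppose that $Q$ misses the support. By compactness, finitely many null boxes cover it. Subdivide the two intervals of $Q$ at all corners of these boxes that they contain. Each resulting small box meets one of the null boxes, and hence is a sub-box of it. So all the small boxes are null, and therefore $Q$ is null. The converse holds by definition. ∎

**Proposition 4.2.**

1. *$H(E(a,b))=0$ if and only if no geodesic of $\operatorname{supp}H$ crosses the lifted arc joining $a$ and $b$.*

*Let $\gamma$ be a loop with lift $\ell$.*

2. *If $H(B(\gamma,V))=0$ for some $V\neq0$, then no geodesic of $\operatorname{supp}H$ crosses $\ell$.*
3. *If no geodesic of $\operatorname{supp}H$ crosses or equals $\ell$, then $H(B(\gamma,V))=0$ for every $V$.*

*Proof.* For part 1, apply Lemma 4.1 to $Q=(a,b,b,a)$. This box consists of the geodesics crossing the arc, and $\phi_Q$ is the identity.

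For the other parts, we first present the band object as a cone in infinitely many ways.

*Step 1: one presentation.* Let $g$ generate the stabiliser of $\ell$, with repelling and attracting points $g^-$ and $g^+$. By directedness, some edge $e$ on the tree axis of $g$ is the source of both adjacent components of the differential. Let $e$ run from $a$ to $b$ in the direction of $g$. The rest of a period is the path from $b$ to $ga$. The two components leaving $e$ are maps
$$x:E(a,b)\to E(ga,b),\qquad y:E(a,b)\to E(a,g^{-1}b).$$
Each spans a one-dimensional morphism complex, so each is nonzero in $\tilde{\mathcal W}$. Their targets have the same image under $\pi$. By the definition of the band complex, up to shift,
$$B(\gamma,V)\cong\operatorname{cone}\big(x\otimes1+y\otimes T:\ \pi E(a,b)\otimes V\to\pi E(ga,b)\otimes V\big)\tag{3}$$
for an invertible operator $T$ on $V$.

By (P1), $a<ga<b<g^{-1}b$ in cyclic order. If $a$ lay in $(g^+,g^-)$, then $(ga,a)$ would be a fundamental interval for $g$ containing both $b$ and $g^{-1}b$. This is impossible, so $a$ lies in $(g^-,g^+)$. Similarly, $b$ lies in $(g^+,g^-)$. Thus
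$$a_i=g^ia,\qquad b_j=g^{-j}b\qquad(i,j\in\mathbb Z)$$
are increasing sequences on opposite sides of $\ell$, each converging to the ends of $\ell$.

*Step 2: all presentations.* Since $g$ takes $(a_i,b_j)$ to $(a_{i+1},b_{j-1})$, the object $\pi E(a_i,b_j)$ depends, up to shift, only on $n=i+j$. Call it $F_n$. Increasing $i$ or $j$ by one gives maps $x,y:F_n\to F_{n+1}$, respectively. They are defined up to nonzero scalars.

For $r,s\ge1$, consider the box $Q=(a_i,a_{i+r},b_j,b_{j+s})$. By (P2) and (P3), there is a triangle
$$F_n\xrightarrow{(x^r,\,y^s)}F_{n+r}\oplus F_{n+s}\xrightarrow{(y^s,\,-x^r)}F_{n+r+s}\xrightarrow{\ \phi_Q\ }F_n[1],\tag{4}$$
up to shifts and nonzero scalars in the entries.

Start with the maps $F_0\to F_1$ in (3). Working upwards and downwards in $n$, choose the shifts and scalars so that every $x$ and $y$ has degree zero and (4) holds exactly for $r=s=1$. In particular, $xy=yx$.

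Put $z=x\otimes1+y\otimes T$. Tensor the triangle for $r=s=1$ with $V$, and apply the automorphism $(u,v)\mapsto(u+Tv,v)$ of its middle term. The first two maps become $(z,y)$ and $(y,-z)$. So the square formed by $z$ and $y$ is homotopy cartesian, and its parallel maps have isomorphic cones. Hence
$$B(\gamma,V)\cong\operatorname{cone}(z:F_n\otimes V\to F_{n+1}\otimes V)\quad\text{for every }n\in\mathbb Z.\tag{5}$$
Write $M_n=H(F_n)$.

*Step 3: proof of part 2.* By (5), $z$ is injective on every $M_n\otimes V$. Hence $\ker x\cap\ker y=0$ in every $M_n$. By (4), all the boxes $(a_i,a_{i+1},b_j,b_{j+1})$ are null. These boxes cover the set of geodesics crossing $\ell$.

*Step 4: proof of part 3.* The boxes in (4) consist of geodesics crossing $\ell$. By Lemma 4.1 they are null, so we have exact sequences
$$0\to M_n\to M_{n+r}\oplus M_{n+s}\to M_{n+r+s}\to0.\tag{6}$$

Also, $\ell$ lies in a null box. For large $m$, that box contains $(a_m,b_{-m},b_m,a_{-m})$. Put $N=2m$. The morphism of this smaller box is, up to a scalar, $x^Ny^N:F_{-N}\to F_N$. Thus $x^Ny^N$ vanishes on $M_{-N}$. By (6), $M_{n+1}=xM_n+yM_n$ for all $n$. So $x^Ny^N$ vanishes on $M_n$ for all $n\geq-N$.

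Let $K_n$ and $K'_n$ be the kernels of $x^N$ and $y^N$ on $M_n$. Both families are preserved by $x$ and $y$. The sequences (6) show that $K_n\cap K_n'=0$, and that
$$y:K_n\to K_{n+1}\qquad\text{and}\qquad x:K'_n\to K'_{n+1}$$
are bijective.

Let $v\in M_n$ with $n\ge -N$. Then $y^Nv\in K_{n+N}$, so $y^Nv=y^Nv'$ for some $v'\in K_n$. Therefore $M_n=K_n\oplus K'_n$.

The operator $y^{-1}x$ on $K_0$ is nilpotent. Hence
$$z=(y\otimes T)(1+y^{-1}x\otimes T^{-1})$$
is a bijection $K_0\otimes V\to K_1\otimes V$. Similarly, $z=(x\otimes1)(1+x^{-1}y\otimes T)$ is a bijection $K_0'\otimes V\to K_1'\otimes V$. So $z:M_0\otimes V\to M_1\otimes V$ is bijective, and (5) gives $H(B(\gamma,V))=0$. ∎

## 5. The subcategories $\mathcal T(U,\sigma)$ are thick

**Lemma 5.1.** *Let $c$ be a primitive closed geodesic, of any winding number, or a geodesic from a spike to a spike. There is a homological functor $H_c$ with the following properties, for every indecomposable $Y$ with curve $\delta$.*

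1. *$H_c(Y)=0$ if and only if $\delta$ neither crosses nor equals $c$.*
2. *If $c$ is a simple loop, then $H_c$ takes values in $R$-modules, and $H_c(B(c,V))\cong V$. If moreover $\delta$ crosses $c$, then $H_c(Y)$ is a nonzero free $R$-module.*

*Proof.* Choose a lift $\ell$ of $c$. If $c$ is closed, we have already defined $E(\ell)$. Otherwise put $E(\ell)=E(a,b)$, where $a$ and $b$ are the gaps that begin at the two ends of $\ell$. In this case $[a,b)$ is the set of gaps on one side of $\ell$.

Write $E(\ell)=\bigoplus_i e_i[n_i]$. For a twisted complex $Y$, let $H_c(Y)$ be the total cohomology of
$$\bigoplus_i\hom(\pi e_i[n_i],Y),$$
with the differential induced by those of $E(\ell)$ and $Y$. This complex is a dg functor of $Y$, so $H_c$ is homological.

Let $Y$ be a band complex with local system $V$, or a string complex with $V=k$. By (1), the complex splits, up to shifts, as
$$\bigoplus_{\tilde\delta}C(\ell,\tilde\delta)\otimes V.$$
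Here $\tilde\delta$ runs over the lifts of $\delta$, and $C(\ell,\tilde\delta)$ is the complex of finitely supported maps from $E(\ell)$ to the string complex of $\tilde\delta$.

Suppose that $\tilde\delta\neq\ell$. The two paths in the tree share only finitely many vertices. So $C(\ell,\tilde\delta)$ does not change when the infinite paths are replaced by long finite subpaths. The end vertices of these subpaths converge to the ends of the corresponding axes. By (P1), the cohomology is one-dimensional if $\tilde\delta$ crosses $\ell$, and zero otherwise.

Suppose that $\tilde\delta=\ell$. A basis of $C(\ell,\ell)$ consists of the identities of the $e_i$ and the morphisms between consecutive edges. The differential of an identity is a signed sum of the two adjacent morphisms. This is the compactly supported cellular cochain complex of a line, so its cohomology is one-dimensional. Part 1 follows.

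If $c$ is a loop, translation by one period of $E(\ell)$ is a natural automorphism of $H_c$. It permutes the summands with $\tilde\delta\ne\ell$ freely. On the summand $V$ belonging to $\tilde\delta=\ell$, it acts by the monodromy, up to a sign and an inversion that do not depend on $V$. Normalising the action of $t$ accordingly gives part 2. ∎

**Proposition 5.2.** *For every decorated region, $\mathcal T(U,\sigma)$ is thick.*

*Proof.* Let $\mathcal N$ be the set of geodesics $c$ as in Lemma 5.1 that miss $U$ and cross no loop of $\sigma$. It contains the frontier walls of $U$, the loops of $\sigma$, and the components of $\partial X$ not contained in $U$. Impose the following conditions on an object $Y$.

- For each $c\in\mathcal N$ not occurring in $\sigma$, require $H_c(Y)=0$.
- For each $c$ occurring in $\sigma$, require every element of $H_c(Y)$ to be killed by a product of ideals $p$ with $(c,p)\in\sigma$.

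Each condition asks that a homological functor take its value in a Serre subcategory. So together they define a thick subcategory. By Lemma 5.1, it contains $\mathcal T(U,\sigma)$.

Conversely, let an indecomposable $Y$ with curve $\delta$ satisfy the conditions. Then $\delta$ crosses no member of $\mathcal N$. In particular it crosses no frontier wall, so it lies in $U$ or misses $U$.

Suppose that $\delta$ misses $U$. It is not an arc, since an arc would cross a boundary geodesic belonging to $\mathcal N$. So $Y$ is a shift of some $B(\delta,R/p^n)$, and $\delta\in\mathcal N$. Since $H_\delta(Y)\neq0$, the loop $\delta$ occurs in $\sigma$. Then $H_\delta(Y)\cong R/p^n$, which forces $(\delta,p)\in\sigma$. ∎

## 6. Proof of Theorems A and B

### 6.1. The directed case

Let $\mathcal S$ and $\mathcal C$ be as in Theorem B, and put $\mathcal T=\operatorname{thick}(\mathcal S)$. By Lemma 2.1, $(U,\sigma)=(U(\mathcal C),\sigma(\mathcal S))$ is a decorated region, and $\mathcal S\subset\mathcal T(U,\sigma)$. Proposition 5.2 gives $\mathcal T\subseteq\mathcal T(U,\sigma)$.

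For the reverse inclusion, the objects associated with $\sigma$ lie in $\mathcal T$ by (2). Let $Y$ be an indecomposable whose curve $\delta$ lies in $U$. Consider the homological functor
$$H=\operatorname{Hom}^*_{\mathcal W/\mathcal T}(Y,-).$$
It vanishes on $\mathcal S$. By parts 1 and 2 of Proposition 4.2, no geodesic of $\operatorname{supp}H$ crosses a lift of a member of $\mathcal C$.

By the definition of $U(\mathcal C)$, the geodesics of $\operatorname{supp}H$ therefore miss the preimage of $U$. In particular, none of them crosses or equals a lift of $\delta$. Parts 1 and 3 of Proposition 4.2 give $H(Y)=0$. So $Y$ is zero in $\mathcal W/\mathcal T$, and hence $Y\in\mathcal T$.

This proves Theorem B. Every thick subcategory is generated by its indecomposables, so it has the form $\mathcal T(U,\sigma)$. With Proposition 5.2 and Corollary 2.3, this proves Theorem A.

### 6.2. The general case

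Now let $\Theta$ be arbitrary. The results of Section 2 did not use directedness. Choose $\Theta'\supset\Theta$ admitting a directed arc system, and let $q:\mathcal W'\to\mathcal W$ be the stop removal functor.

Construct the hyperbolic surface $X'=S\setminus\Theta'$ by gluing a piece to each boundary geodesic of $X$ that receives new stops. If the geodesic is a line, glue an ideal polygon. If it is closed, glue an annulus with spikes on its other boundary component.

The set $U_0=X'\setminus X$ is a region of $X'$ containing no closed geodesic. Its arcs are concatenations of short arcs around the new stops. By the polygon model, their objects are iterated cones of the objects of those short arcs. Hence $\ker q=\mathcal T(U_0,\emptyset)$. By the directed case, the thick subcategories of $\mathcal W$ are exactly the images of the $\mathcal T(U',\sigma)$ with $U'\supseteq U_0$.

The frontier of such a region $U'$ lies in $X$, and the walls of $X'$ contained in $X$ are the walls of $X$. We claim that
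$$U'\mapsto U=U'\cap X,\qquad U\mapsto U'=U\cup U_0$$
are inverse bijections between regions of $X'$ containing $U_0$ and regions of $X$. Only the spike condition needs checking. In passing from $U$ to $U\cup U_0$, each glued piece does one of two things. It may become a new component, which satisfies the condition. Or it may be attached along an active side, which it replaces by active sides. In neither case does it create or remove a spike with two inactive sides. This proves the claim.

The surfaces $X$ and $X'$ have the same loops, so $U$ and $U'$ admit the same decorations. An arc of $X'$ not contained in $U_0$ meets $X$ in an arc representing its image under $q$. It lies in $U'$ exactly when this shorter arc lies in $U$. Every arc of $X$ arises in this way. Therefore $q\,\mathcal T(U',\sigma)=\mathcal T(U,\sigma)$. With Corollary 2.3, this proves Theorem A.

Finally, let $\mathcal S$ be as in Theorem B. By Lemma 2.1, it is contained in $\mathcal T(U(\mathcal C),\sigma(\mathcal S))$. Suppose that it is also contained in $\mathcal T(U_1,\sigma_1)$. Corollary 2.3 gives $U(\mathcal C)\subseteq U_1$. Each $(\gamma,p)\in\sigma(\mathcal S)$ satisfies $\gamma\subset U_1$ or $(\gamma,p)\in\sigma_1$. So $\mathcal T(U(\mathcal C),\sigma(\mathcal S))$ is the smallest thick subcategory containing $\mathcal S$. This proves Theorem B. ∎

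## 7. Consequences

By Theorem A, the lattice of thick subcategories depends on the line field only through the set of simple closed curves of winding number zero. These curves also account for all failures of finiteness.

**Corollary 7.1.** *The subcategory $\mathcal T(U,\sigma)$ is finitely generated if and only if $\sigma$ is finite. The following are equivalent:*

1. *No simple closed geodesic has winding number zero.*
2. *Chains of thick subcategories of $\mathcal W$ have bounded length.*
3. *Every thick subcategory of $\mathcal W$ is finitely generated.*

*Proof.* We first show that chains of regions have bounded length. The area of a region is an integer multiple of $\pi$, and is at most the area of $X$. If $U\subsetneq U'$ have equal area, they have the same closure, and $U'$ has fewer frontier walls. The number of pairwise disjoint walls is bounded in terms of $(S,\Theta)$. This gives the bound.

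Given a region $U$, we can therefore choose a finite set $\mathcal C_0$ of curves in $U$ with $U(\mathcal C_0)$ maximal. Let $\gamma$ be any curve in $U$. Add it to $\mathcal C_0$. If it is a loop, also add a curve in $U$ that crosses it, using Lemma 2.2. By Lemma 2.1 and maximality, $\gamma\subset U(\mathcal C_0)$. By Theorem B, one object on each curve of $\mathcal C_0$ suffices to generate $\mathcal T(U,\emptyset)$.

Thus $\mathcal T(U,\sigma)$ is finitely generated when $\sigma$ is finite. Conversely, $\sigma(\mathcal S)$ is finite when $\mathcal S$ is finite.

If condition 1 holds, every decoration is empty, so conditions 2 and 3 follow. If there is a simple loop, both fail, because $R$ has infinitely many maximal ideals. ∎

**Example 7.2 (discrete derived categories).** The surface of $D^b(\Lambda(r,n,m))$ is an annulus with $m+r$ and $n-r$ stops on its two boundary components. Its core has winding number $\pm r\neq0$. There are no loops, so thick subcategories correspond to regions, ordered by inclusion. For $n>r$, the arcs in a region generate the corresponding subgroupoid in Broomhead's theorem. Theorem A also covers $n=r$, the case of infinite global dimension.

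**Example 7.3 (pairs of pants).** Let $U$ be the interior of a pair of pants bounded by closed walls. For every line field, $\mathcal T(U,\emptyset)$ is a minimal nonzero thick subcategory, since $U$ contains no wall. None of its indecomposables has a simple curve. So non-crossing collections of curves cannot describe all thick subcategories, even if closed curves are allowed.

**Example 7.4 (the nodal cubic).** Let $C$ be $\mathbb P^1$ with $0$ and $\infty$ identified. By [LP1], $D^b(\operatorname{coh}C)$ is the category $\mathcal W$ of a one-holed torus with no stops and a constant line field.

The simple loops are the geodesics $\gamma_s$ of slope $s\in\mathbb P^1(\mathbb Q)$, and any two of them cross. The only other wall is $\partial X$, which has winding number $\pm2$. Put $X^\circ=X\setminus\partial X$. The thick subcategories are $D^b(\operatorname{coh}C)$ itself, $\operatorname{Perf}C=\mathcal T(X^\circ,\emptyset)$, and the subcategories
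$$\mathcal T(U,\{\gamma_s\}\times\Sigma),\qquad U\in\{\emptyset,\ X^\circ\setminus\gamma_s,\ X\setminus\gamma_s\},$$
where $s$ is a slope and $\Sigma$ is any set of maximal ideals of $R$. The only repetition in this list is the zero subcategory.
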